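# An elementary proof of the Giné–Nickl theorem on adaptive sup-norm estimation of a density and its distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giné and Nickl constructed data-driven wavelet estimators that satisfy Donsker's theorem and also estimate a density on ℝ at the minimax sup-norm rate over Hölder balls. Their proof uses Vapnik–Chervonenkis (VC) entropy bounds, entropy-based moment inequalities, and both tails of Talagrand's inequality with explicit constants. We prove their theorem, for the same estimators and thresholds, without these tools. The only exponential inequality we use is a Chernoff bound for a single real sum, which we prove. The proof also shows that the Rademacher term in their thresholds can be deleted and that their $p$-variation hypothesis is unnecessary.

## 1. The theorem

We write $\|\cdot\|$ for the supremum norm on ℝ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mathbb R)$. The Hölder norm $\|f\|_{t,\infty}$ is $\sum_{\alpha\le\lfloor t\rfloor}\|f^{(\alpha)}\|$ plus, if $t\notin\mathbb N$, the $(t-\lfloor t\rfloor)$-Hölder seminorm of $f^{(\lfloor t\rfloor)}$.

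**Wavelets.** Let $\phi$ be a scaling function. Its integer translates are orthonormal, and the spaces $V_j=\{\sum_k c_k\phi(2^j\cdot-k):c\in\ell^2\}$, $j\ge0$, increase with $j$. Put
$$K(x,y)=\sum_{k\in\mathbb Z}\phi(x-k)\phi(y-k),\qquad K_j(x,y)=2^jK(2^jx,2^jy),\qquad \kappa=\sup_xK(x,x).$$
We also write $K_j$ for the integral operator with this kernel. On $L^2$ it is the orthogonal projection onto $V_j$. Fix an integer $r\ge1$ and assume:

> **(W)** $\phi$ is bounded and decays exponentially, and $\int K(x,y)(y-x)^\alpha\,dy=1_{\{\alpha=0\}}$ for all $x$ and $\alpha=0,\dots,r-1$.

It is a textbook fact [9, Chapter 8] that (W) holds for bounded, compactly supported, $(r-1)$-regular wavelets and for the Battle–Lemarié wavelet of order $r$. These include all the wavelets in the theorem of Giné and Nickl [1]. As in [1], elements of $V_j$ are defined everywhere by their series, and the inclusions $V_j\subset V_{j+1}$ hold pointwise. (If $\phi$ has jumps, as the Haar function does, one uses a version that is continuous from one side.)

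**Estimators.** Let $X_1,\dots,X_n$ be i.i.d. with law $P$, bounded density $p$ and distribution function $F$. Let $P_n$ be the empirical measure and $F_n$ its distribution function. Let $\mathcal J=\{j_{\min},\dots,J\}$, where $0<j_{\min}<J$ and
$$2^{j_{\min}}\asymp(n/\log n)^{1/(2r+1)},\qquad 2^J\asymp n/(\log n)^2 .$$
With independent Rademacher signs $\varepsilon_i$, independent of the sample, put
$$\hat p_l=\frac1n\sum_{i=1}^nK_l(X_i,\cdot),\qquad Q_l=\frac2n\sum_{i=1}^n\varepsilon_iK_l(X_i,\cdot),\qquad \hat m=\|\hat p_J\|,\qquad \sigma_l=\sqrt{\frac{2^ll}{n}} .$$
Fix constants $A>\sqrt{24\kappa}$ and $L\ge0$. Let $\rho_{jl}$ be any random variables with $0\le\rho_{jl}\le L\|Q_l\|$. Define
$$\hat j=\min\Big\{j\in\mathcal J:\ \|\hat p_j-\hat p_l\|\le A\sqrt{\hat m}\,\sigma_l+\rho_{jl}\ \text{ for all }l\in\mathcal J,\ l>j\Big\}.\tag{1}$$
This set always contains $J$. Finally let $\hat p=\hat p_{\hat j}$ and $\hat F(s)=\int_{-\infty}^s\hat p$.

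**Theorem.** *Assume (W) and let $D<\infty$. All suprema below are over probability densities $p$.*

**(a)** *We have*
$$\sup_{\|p\|\le D}\sqrt n\,E\|\hat F-F_n\|=O\big(\sqrt{j_{\min}2^{-j_{\min}}}\big)=o(1).$$
*Moreover, $\sqrt n(\hat F-F)$ converges in law in $\ell^\infty(\mathbb R)$ to the $P$-Brownian bridge $G_P$, uniformly over $\|p\|\le D$.*

**(b)** *If $\mathcal C$ is a precompact subset of the space of bounded uniformly continuous functions, then $\sup_{p\in\mathcal C}E\|\hat p-p\|\to0$.*

**(c)** *If $0<t\le r$, then*
$$\sup_{\|p\|_{t,\infty}\le D}E\|\hat p-p\|=O(\eta_n),\qquad \eta_n:=(\log n/n)^{t/(2t+1)} .$$

Uniform convergence in law has its standard meaning: uniform convergence in the bounded Lipschitz distance $d_{BL}$, and hence in any uniformly equivalent distance, such as Prokhorov's. This is how we read the phrase "any distance that metrizes convergence in law" in [1], since uniformity is not a topological notion.

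**This contains the main theorem of [1] (Theorem 3 there).** The two selection rules of [1] are the rule (1) with
$$\rho_{jl}=\|Q_j-Q_l\|\qquad\text{or}\qquad\rho_{jl}=(B+1)\|Q_l\|,$$
where $B$ bounds the norms of the operators $K_j$ on $L^\infty$. Since $Q_j=K_jQ_l$, both choices are allowed, with $L=B+1$.

The constant in [1] is $A=7\|\Phi\|_2$, where $|K(x,y)|\le\Phi(|x-y|)$. We have
$$K(x,x)=\int K(x,y)^2dy\le\int\Phi(|u|)^2du\le2\|\Phi\|_2^2 .$$
So $A^2\ge24.5\,\kappa$, even if $\|\Phi\|_2$ is computed on a half-line only.

## 2. Previous work and what is new

The proof in [1] has four layers.

1. Two classes of functions are shown to be of VC type. This uses $p$-variation for compactly supported wavelets [2], and the Toeplitz structure of spline projections for Battle–Lemarié wavelets.
2. An entropy-based moment bound and Talagrand's inequality control $\hat p_l-E\hat p_l$.
3. The Bousquet and Klein–Rio forms of Talagrand's inequality give a Bernstein-type comparison with the Rademacher process, which justifies the thresholds.
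4. Another application of Talagrand's inequality compares the distribution function of $\hat p_J$ with $F_n$.

I know of no other proof for these estimators. Related theorems concern kernel estimators [3] and wavelet thresholding [2, 5]. They also rest on VC bounds and Talagrand's inequality, as does the textbook treatment of sup-norm density estimation in [4]. Lepski [6] proves a sup-norm oracle inequality for a different rule, based on Lipschitz convolution kernels, using upper functions for empirical processes.

For compactly supported $p$, Bernstein's inequality is known to give $E\|\hat p_l-E\hat p_l\|=O(\sigma_l)$. Without compact support, it is remarked in [2, after Proposition 1] that "empirical process methods seem to be unavoidable" even for this bound.

**What is new.** We replace all four layers by one deviation bound, Proposition 4, which follows from three short lemmas. The only results we quote are the wavelet property (W) and Donsker's classical theorem for uniform random variables. Compactly supported and spline wavelets are treated by the same argument. The proof also gives more:

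- One may take $\rho_{jl}=0$, so no randomization is needed.
- Every exponentially decaying wavelet satisfying (W) is covered.
- Part (a) comes with a rate and needs no continuity of $p$.
- Uniformity in $p$, left implicit in [1], is proved. This needs care because a Hölder ball on ℝ contains densities with arbitrarily small $\|p\|$, for which $\hat m/\|p\|$ need not be close to $1$.

**Credit.** The rule (1) is a form of Lepski's method [7]. Bounding the expected excess of the noise over a majorant follows [6, 8]. Lemma 1 uses a Chernoff function vanishing to second order at zero, so that a union bound costs a sum of variances instead of a cardinality. I take this device from the "intrinsic dimension" matrix inequalities of Hsu–Kakade–Zhang and Minsker; see [10, Chapter 7]. Lemma 2 and the desymmetrization in Corollary 5 are standard arguments. The telescoping sum in the proof of (a) comes from [1].

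## 3. Preliminaries

Constants $C,c>0$ may change from line to line. They depend only on $\phi,r,A,L,D,t$ and the constants in the definition of $\mathcal J$. We take $n\ge3$ and write
$$m=\|p\|\le D,\qquad \nu=P_n-P,\qquad Z_j=\hat p_j-K_jp\in V_j,\qquad b_j=\|K_jp-p\| .$$

The decay of $\phi$ gives
$$|K_j(x,y)|\le C2^je^{-c2^j|x-y|},\qquad\text{hence}\qquad\|K_jf\|\le C\|f\| .\tag{2}$$
By (2) and (W), $b_j\to0$ uniformly over any bounded, uniformly equicontinuous set of densities. Taylor's formula of degree $\lceil t\rceil-1$, with (2) and (W), gives
$$b_j\le C2^{-jt}\|p\|_{t,\infty}\qquad(0<t\le r).\tag{3}$$

For $f\in V_j$ we have $f(x)=\langle f,K_j(x,\cdot)\rangle$. Also $\|K_j(x,\cdot)\|_2^2=K_j(x,x)\le\kappa2^j$. Hence, for $f\in V_j$,
$$\langle f,Z_j\rangle=\nu f,\qquad \|f\|^2\le\kappa2^j\|f\|_2^2,\qquad\sum_{k\in\mathbb Z}f(x-k)^2\le C2^j\|f\|_2^2 .\tag{4}$$
For the last bound, Cauchy–Schwarz gives $f(x-k)^2\le C\int|K_j(x-k,y)|f(y)^2dy$. Now sum over $k$ using (2).

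The first lemma is a Chernoff bound whose right side is proportional to $Pf^2$. It can therefore be summed over infinitely many functions.

**Lemma 1.** *If $\theta>0$, $\|f\|\le\theta$ and $u\ge2$, then*
$$E\Big(|\nu f|-\frac{Pf^2}{\theta}-\frac{u\theta}{n}\Big)_+\le e^{-u}\,\frac{Pf^2}{\theta}.$$

*Proof.* Let $S=n\,\nu f/\theta$ and $q=nPf^2/\theta^2$. Since $e^x\le1+x+x^2$ for $|x|\le1$, independence gives $Ee^{\pm S}\le e^q$. So $E(\cosh S-1)\le e^q-1\le qe^q$.

For $x\ge2$ we have $\cosh x-1=\frac12e^x(1-e^{-x})^2\ge e^{x-1}$. Together with $z\le e^{z-1}$, this gives
$$(|S|-q-u)_+\le e^{-q-u}(\cosh S-1).$$
Take expectations and multiply by $\theta/n$. ∎

The second lemma reduces the sup-norm to a grid. It uses no smoothness of $\phi$.

**Lemma 2.** *For each $l\ge0$ there is a set $Y_l\subset[0,1)$ of at most $C2^l$ points such that*
$$\|f\|\le1.01\sup_{y\in Y_l,\ k\in\mathbb Z}|f(y+k)|\qquad\text{for all }f\in V_l .$$

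*Proof.* The sequences $(\phi(x-i))_{i\in\mathbb Z}$, $x\in[0,1)$, are dominated by one summable sequence, so they form a totally bounded subset of $\ell^1$. Let the finite set $Y_0\subset[0,1)$ index a net of radius $1/(101\|\phi\|_1)$.

The coefficients of $f\in V_0$ are at most $\|\phi\|_1\|f\|$ in absolute value. So each $x\in[0,1)$ has a $y\in Y_0$ with $|f(x+k)-f(y+k)|\le\|f\|/101$ for all $k$. This proves the case $l=0$. For general $l$, rescale and take $Y_l=2^{-l}(Y_0+\mathbb Z)\cap[0,1)$. ∎

Finer nets show that the sup-norm on $V_l$ is a supremum over a fixed countable set, so it is measurable.

The third lemma truncates a function without leaving $V_J$.

**Lemma 3.** *Let $g\in V_J$ and $\theta>0$. Let $h$ be the $L^2$-nearest point to $g$ in the closed convex set $\{f\in V_J:\|f\|\le\theta\}$. Then $\|h\|_2\le\|g\|_2$, and*
$$|\langle g-h,z\rangle|\le\frac{\|z\|\,\|g\|_2^2}{4\theta}\qquad\text{for all }z\in V_J .$$

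*Proof.* Every $f$ in the convex set satisfies $\langle g-h,f-h\rangle\le0$. Taking $f=0$ gives $\|h\|_2\le\|g\|_2$. In general,
$$\langle g-h,f\rangle\le\langle g-h,h\rangle=\tfrac14\|g\|_2^2-\|h-\tfrac12g\|_2^2\le\tfrac14\|g\|_2^2 .$$
For $z\neq0$, take $f=\pm\theta z/\|z\|$. ∎

## 4. The deviation bound

Set $K_{-1}=0$ and $Z_{-1}=0$, and define the random variable
$$M=m+\tfrac14\|Z_J\| .$$

**Proposition 4.** *There is a random variable $W\ge0$ with $EW\le C(\log n)/\sqrt n$ such that*
$$\|Z_l-Z_j\|\le\sqrt{14\kappa M}\,\sigma_l+W\qquad\text{for all }l\in\mathcal J\text{ and }-1\le j<l .$$

*Proof.* **Truncation.** Fix $l$ and $j$ as in the statement, $y\in Y_l$, and $\theta\in\Theta:=\{2^i\sqrt n:i=0,1,2,\dots\}$. Put $v=\kappa2^l$ and
$$g=K_l(y,\cdot)-K_j(y,\cdot)\in V_l .$$
This function is the image of $K_l(y,\cdot)$ under the orthogonal projection $I-K_j$. So $\|g\|_2^2\le v$, and then $\|g\|\le v$ by (4).

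Let $h$ be given by Lemma 3, and put $h_k=h(\cdot-k)$ for $k\in\mathbb Z$. These functions are not random. We have $(Z_l-Z_j)(y+k)=\langle g,Z_J(\cdot+k)\rangle$, and $\langle h,Z_J(\cdot+k)\rangle=\nu h_k$ by (4). Lemma 3 therefore gives
$$|(Z_l-Z_j)(y+k)|\le|\nu h_k|+\frac{\|Z_J\|\,v}{4\theta}.\tag{5}$$
Moreover,
$$Ph_k^2\le mv\qquad\text{and}\qquad\sum_kPh_k^2\le C8^l .\tag{6}$$
The first bound holds because $\|h\|_2^2\le v$. For the second, use the last inequality in (4). If $\theta\ge v$, then $h=g\in V_l$ and the sum is at most $C2^lv$. If $\theta<v$, the sum is at most $C2^Jv$, and $2^J\le Cn\le C\theta^2\le C4^l$.

**Union bound.** Sum over all the indices above, remembering that $h$ depends on $(l,j,y,\theta)$:
$$U=\sum_{l,j,y,\theta,k}\Big(|\nu h_k|-\frac{mv}{\theta}-\frac{3l\theta}{n}\Big)_+ .$$
By Lemma 1 with $u=3l$, by (6), and because $e^3>16$,
$$EU\le C\sum_{l\ge1}(l+1)\,2^l\,8^l\,e^{-3l}\sum_{\theta\in\Theta}\frac1\theta\le\frac C{\sqrt n}.$$
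By (5) and Lemma 2, simultaneously for all $l$, $j$ and $\theta\in\Theta$,
$$\|Z_l-Z_j\|\le1.01\Big(\frac{Mv}{\theta}+\frac{3l\theta}{n}+U\Big).\tag{7}$$

**Choice of $\theta$.** Since (7) holds for all $\theta\in\Theta$, we may choose $\theta$ depending on the sample. Let $\theta_*=\sqrt{Mvn/(3l)}$.

If $\theta_*\ge\sqrt n$, take $\theta\in\Theta$ within a factor $\sqrt2$ of $\theta_*$. The first two terms in the bracket then sum to at most
$$(2^{1/2}+2^{-1/2})\sqrt{3Mvl/n}=\sqrt{13.5\,\kappa M}\,\sigma_l .$$
If $\theta_*<\sqrt n$, then $Mv<3l$, and with $\theta=\sqrt n$ they sum to at most $6J/\sqrt n$.

Since $1.01^2\cdot13.5<14$, the proposition holds with $W=1.01\,(U+6J/\sqrt n)$. ∎

Let $\tau_l=A\sqrt{\hat m}\,\sigma_l+L\|Q_l\|$. By the definition (1),
$$\|\hat p-\hat p_l\|\le\tau_l\qquad\text{whenever }\hat j\le l\le J.\tag{8}$$

**Corollary 5.** *We have $E\hat m\le C$, and $E\|Z_l\|+E\tau_l\le C\sigma_l$ for all $l\in\mathcal J$.*

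*Proof.* For $l\in\mathcal J$ we have $c(\log n)/\sqrt n\le\sigma_l\le C$. So Proposition 4 with $j=-1$ gives
$$E\|Z_l\|\le C(\sqrt{EM}+1)\sigma_l .$$
Taking $l=J$ yields $EM\le C(\sqrt{EM}+1)$. As $EM$ is finite by (2), it follows that $EM\le C$. Hence $E\|Z_l\|\le C\sigma_l$, and $E\hat m\le Cm+E\|Z_J\|\le C$.

It remains to bound $E\|Q_l\|$. With $\zeta_i=(K_l(X_i,\cdot)-K_lp)/n$,
$$\tfrac12Q_l=\sum_{i:\,\varepsilon_i=1}\zeta_i-\sum_{i:\,\varepsilon_i=-1}\zeta_i+\Big(\frac1n\sum_i\varepsilon_i\Big)K_lp .$$
For fixed signs, each of the first two sums is a conditional expectation of $Z_l=\sum_i\zeta_i$. Jensen's inequality gives $E\|Q_l\|\le4E\|Z_l\|+C/\sqrt n\le C\sigma_l$. ∎

## 5. Proof of the theorem

### Part (a)

Let $I_s=1_{(-\infty,s]}$. By (2) and $\int K_l(x,y)\,dy=1$,
$$|K_lI_s(x)-I_s(x)|\le\int_{|y-x|\ge|x-s|}|K_l(x,y)|\,dy\le Ce^{-c2^l|x-s|}.\tag{9}$$
We pass from $\hat F$ to $F_n$ one level at a time.

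For $\hat j\le l<J$, the function $f=\hat p_{l+1}-\hat p$ satisfies $f-K_lf=\hat p_{l+1}-\hat p_l$. By the symmetry of $K_l$, (8) and (9),
$$\Big|\int I_s\,(\hat p_{l+1}-\hat p_l)\Big|=\Big|\int(I_s-K_lI_s)f\Big|\le C2^{-l}\tau_{l+1}.$$
At the top level, (9) gives
$$\Big|\int I_s\,\hat p_J-F_n(s)\Big|=|P_n(K_JI_s-I_s)|\le C\max_kP_n\big([k2^{-J},(k+1)2^{-J})\big).$$
The maximum equals $2^{-J}$ times the value of $\hat m$ for the Haar function $\phi=1_{[0,1)}$. Section 4 did not use the moment conditions in (W), so Corollary 5 applies to the Haar function and bounds the expectation of the maximum by $C2^{-J}$.

These bounds do not depend on $s$. Adding them and using Corollary 5,
$$\sqrt n\,E\|\hat F-F_n\|\le C\sum_{l\ge j_{\min}}\sqrt{l2^{-l}}+C\sqrt n\,2^{-J}\le C\sqrt{j_{\min}2^{-j_{\min}}}.$$

Now let $\alpha_n$ be the empirical process of the uniform variables $F(X_i)$, and let $G$ be the standard Brownian bridge. Donsker's theorem says that $d_{BL}(\alpha_n,G)\to0$ in $\ell^\infty[0,1]$; see [11]. Almost surely $\sqrt n(F_n-F)=\alpha_n\circ F$, and $G_P$ has the law of $G\circ F$. Composition with $F$ is $1$-Lipschitz for the sup-norm. Therefore
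$$d_{BL}\big(\sqrt n(\hat F-F),G_P\big)\le d_{BL}(\alpha_n,G)+\sqrt n\,E\|\hat F-F_n\|\to0,$$
uniformly over $\|p\|\le D$. ∎

### Part (b)

The set $\mathcal C$ is bounded and uniformly equicontinuous, so $b_J\to0$ uniformly over $\mathcal C$. Also $\sigma_J\asymp(\log n)^{-1/2}$. By (8) and Corollary 5,
$$E\|\hat p-p\|\le E\tau_J+E\|Z_J\|+b_J\le C\sigma_J+b_J\to0$$
uniformly over $\mathcal C$. ∎

### Part (c)

Since $0<t\le r$, there is $j_*\in\mathcal J$ with $2^{j_*}\asymp(n/\log n)^{1/(2t+1)}$. Using (3), we have
$$\sigma_{j_*}\le C\eta_n,\qquad b_j\le C\eta_n\quad(j\ge j_*),\qquad EW\le C\eta_n .\tag{10}$$

**Step 1: comparing $M$ with $\hat m$.** We show that there is a random variable $W'\ge0$ with
$$M\le1.6\,\hat m+W',\qquad EW'\le C\eta_n .\tag{11}$$

Let $\beta=\min(t,1)$ and $\delta=\eta_n^{1/\beta}$. The density $p$ is uniformly continuous and integrable, so it attains its maximum $m$. Let $w$ be the uniform density on an interval of length $\delta$ containing a maximum point. Then $\langle w,p\rangle\ge m-D\delta^\beta=m-D\eta_n$.

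Put $\xi=\langle w,Z_J\rangle=\nu(K_Jw)$. Since $n\delta\eta_n\ge n\eta_n^{2+1/t}=\log n\ge1$,
$$E\xi^2\le\frac{m\|w\|_2^2}{n}=\frac m{n\delta}\le m\eta_n .$$
Using (10) and $|\xi|\le m/20+5\xi^2/m$, we get
$$\hat m\ge\langle w,\hat p_J\rangle\ge m-C\eta_n-|\xi|\ge0.95\,m-C\eta_n-5\xi^2/m .$$
On the other hand, $\|Z_J\|\le\hat m+m+b_J$, so $M\le1.25\,m+0.25\,\hat m+C\eta_n$. As $1.25/0.95+0.25<1.6$, (11) holds with $W'=C(\eta_n+\xi^2/m)$.

**Step 2: a bound for every sample.** We claim that
$$\|\hat p-p\|\le\tau_{j_*}+\|Z_{j_*}\|+C(\eta_n+W+W').\tag{12}$$
There are three cases.

*Case 1: $\hat j\le j_*$.* By (8), $\|\hat p-p\|\le\tau_{j_*}+\|Z_{j_*}\|+b_{j_*}$.

*Case 2: $M>1.7\,\hat m$.* By (11), $\hat m\le10W'$ and $m\le M\le17W'$. Since $\hat p=K_{\hat j}\hat p_J$, (2) gives $\|\hat p-p\|\le C\hat m+m\le CW'$.

*Case 3: $\hat j>j_*$ and $M\le1.7\,\hat m$.* Here $\sqrt{14\kappa M}\le a\sqrt{\hat m}$, where $a=\sqrt{24\kappa}<A$. The level $j=\hat j-1\ge j_*$ fails the test in (1) for some $l\ge\hat j$. Since $\rho_{jl}\ge0$, Proposition 4 and (10) give
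$$A\sqrt{\hat m}\,\sigma_l<\|\hat p_j-\hat p_l\|\le\|Z_l-Z_j\|+b_j+b_l\le a\sqrt{\hat m}\,\sigma_l+W+C\eta_n .$$
Thus $\sqrt{\hat m}\,\sigma_{\hat j}\le\sqrt{\hat m}\,\sigma_l\le(W+C\eta_n)/(A-a)$. Applying Proposition 4 once more,
$$\|\hat p-p\|\le\|Z_{\hat j}\|+b_{\hat j}\le a\sqrt{\hat m}\,\sigma_{\hat j}+W+C\eta_n\le C(W+\eta_n).$$

This proves (12). Taking expectations and using Corollary 5, (10) and (11), we obtain $E\|\hat p-p\|\le C\eta_n$. The constant is the same for all densities with $\|p\|_{t,\infty}\le D$. ∎

**Remark.** The proof uses only two properties of $\rho_{jl}$: it is nonnegative, and $E\max_{j<l}\rho_{jl}\le C\sigma_l$. So it also covers the variants mentioned in [1], in which the Rademacher suprema are replaced by their conditional expectations given the sample.
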